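\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\Fc{\mathcal F}
\def\Lc{\mathcal L}
\def\eps{\varepsilon}
\newcommand{\one}[1]{\mathbf 1_{\{#1\}}}

\title{The art of saying nothing:\\ optimal dismissal under private evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider a Principal who employs an Agent over an infinite horizon, observes his Brownian output privately, and motivates him through the threat of dismissal. This is the continuous--time form of a problem of Fuchs \cite{Fuchs}, in which the best dismissal rule at a given discount rate had been described only in part. We show that effort can be sustained if and only if a single parameter does not exceed an explicit constant $k^\star\approx0.39$. Below this threshold the optimal rule is unique: the Agent is dismissed when a weighted sum of his past performances first reaches a deterministic boundary. The weights are given by a formula involving the law of the dismissal time, and periodic reviews are never optimal. The main step is to prove that the first--order approach is valid, by combining a differential inequality for a free boundary problem with a log--concavity argument.
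\end{abstract}

\section{Introduction}

``How'm I doin'?'' was the question with which Ed Koch, as mayor of New York, used to greet passers--by. Most employees would like to put it to their employer, and contract theory gives her a good reason not to answer. Someone who learns that he is safe can relax, and someone who learns that he is doomed has nothing left to work for. But if nothing is said until the day of dismissal, when should that day come? Should the record be examined at fixed dates? Should an old failure count as much as a recent one? How impatient can the employee be before the threat stops working?

\vspace{0.5em}
These questions arise when the performance of an \textit{Agent} is seen only by the \textit{Principal} who employs him. A bonus is then not credible, since she can always claim to be disappointed. As MacLeod \cite{MacLeod} and Levin \cite{Levin} showed, incentives must instead destroy some surplus, for instance by ending the relationship. Levin found the best contract among those in which the evaluation is disclosed in every period. Fuchs \cite{Fuchs} removed this restriction, and showed that over an infinite horizon
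\begin{itemize}[leftmargin=*]
\item one may confine attention to contracts which pay a constant wage and give no feedback until the Agent is dismissed,
\item reviews held at long regular intervals approach the first best when the parties become patient.
\end{itemize}
For a given discount factor, he obtained only a partial description of the optimal dismissal rule. As far as we know, this rule has not been determined since, in discrete or in continuous time.

\vspace{0.5em}
Review strategies go back to Radner \cite{Radner}, and the benefit of delaying information to Abreu, Milgrom and Pearce \cite{AMP}. Chan and Zheng \cite{CZ} and Maestri \cite{Maestri} studied variants of Fuchs's model in which the Agent has a signal of his own, and Sugaya and Wolitzky \cite{SW} bounded the incentives available in repeated games whose signals are withheld. The Brownian case is particularly stark. Sannikov and Skrzypacz \cite{SS} showed that destroying surplus in response to \textit{public} Brownian news provides no incentives, so that everything then rests on secrecy. Weighted sums of past output appear in the Gaussian rating systems of H\"ormer and Lambert \cite{HL}. The closest work in method is that of Georgiadis and Szentes \cite{GS}, who monitor a single effort decision by stopping a Brownian score.

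\vspace{0.5em}
The usual approach to dynamic contracts, due to Sannikov \cite{Sannikov} and developed by Cvitani\'c, Possama\"i and Touzi \cite{CPT}, uses the continuation utility $Y$ of the Agent as a state and its sensitivity $Z$ to output as a control. Here it meets two obstacles.
\begin{itemize}[leftmargin=*]
\item The Agent knows neither $Y$ nor $Z$. His incentive constraint involves the law of $(Y,Z)$, and $Y$ alone is no longer a sufficient state.
\item After shirking, he holds different beliefs about his record. Deterring small deviations therefore need not deter large ones.
\end{itemize}

We proceed as follows. Section \ref{sec:agent} derives the first--order constraint and describes how shirking moves the beliefs of the Agent. In Section \ref{sec:threshold} we compute the exact range of parameters in which effort can be sustained (Theorem \ref{thm:threshold}). Section \ref{sec:principal} contains our main result, Theorem \ref{thm:main}, which identifies the optimal rule in the interior of this range and shows that it resists all deviations. Most proofs are in the Appendix. Our results concern Brownian output: we do not determine the optimal rule for the binary output in discrete time of \cite{Fuchs}, nor exactly at the threshold.

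\vspace{1em}
\noindent{\bf General notations:} The letter $C$ denotes constants which may change from line to line. Subscripts on a function of $(t,x)$ denote partial derivatives. For stopping times with values in $[0,\infty]$, we write $\tau^n\to\tau$ when $e^{-\tau^n}\to e^{-\tau}$ in $\mathbb L^1$, or equivalently in $\mathbb L^2$.

\section{The dismissal problem}

\subsection{Output, effort and dismissal rules}

Let $B$ be a Brownian motion and $\vartheta$ an independent uniform variable on $[0,1]$, which the Principal may use to randomise. Let $\F=(\Fc_t)$ be the usual augmentation of the filtration generated by $(\vartheta,B)$. A \textit{rule} is an $\F$--stopping time $\tau$ with values in $[0,\infty]$.

Under $\P$ the Agent exerts full effort, and cumulated output is $\mu t+\sigma B_t$. An effort $a_t\in[0,1]$ changes the drift to $\mu a_t$ and costs him $ca_t$, where $0<c<\mu$. He is paid at rate $\mu$ until $\tau$, and both parties receive nothing afterwards. They are risk--neutral and discount at rate $r>0$. The surplus can be shared through an initial transfer.

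\begin{Remark}
This class of contracts is the outcome of the reduction in \cite{Fuchs}, and we take it as the definition of the problem. The reason for it is the following. The Principal can behave as if she had seen any output path, so all these behaviours must give her the same expected profit. If the Agent works until $\tau$, his discounted pay must then be $\mu(1-e^{-r\tau})/r$, up to a constant. Messages would only enlarge his set of deviations.
\end{Remark}

\subsection{The Agent's problem}

The Agent observes only that he is still employed, so his strategies are deterministic functions of time. We measure time in units of $1/r$, rescale $B$ accordingly, and describe a strategy by the shirking rate $\gamma:=\bar\gamma(1-a)$, where $\bar\gamma:=\mu/(\sigma\sqrt r)$. A \textit{plan} is thus a Borel map $\gamma:\R_+\to[0,\bar\gamma]$. On $\Fc_t$ it changes the probability by the density
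\[
D^\gamma_t:=\exp\Big(-\int_0^t\gamma_s\,dB_s-\frac12\int_0^t\gamma_s^2\,ds\Big).
\]
Up to the factor $(\mu-c)/r$, the utility of the Agent is
\[
J(\tau,\gamma):=\int_0^\infty e^{-t}(1+k\gamma_t)\,\E\big[D_t^\gamma\one{\tau>t}\big]dt,\qquad\text{where}\quad k:=\frac{c\,\sigma\sqrt r}{\mu(\mu-c)}.
\]

\begin{Definition}
A rule $\tau$ is \textit{incentive compatible} if $J(\tau,\gamma)\le J(\tau,0)$ for every plan $\gamma$.
\end{Definition}

It suffices to consider plans with compact support, since $J(\tau,\gamma\mathbf 1_{[0,n]})\to J(\tau,\gamma)$.

\subsection{The Principal's problem}

The surplus, as a fraction of the first best, is $J(\tau,0)=\E[1-e^{-\tau}]$. The problem is therefore
\begin{equation}\label{eq:V}
V:=\sup\big\{J(\tau,0):\ \tau\text{ is incentive compatible}\big\}.
\end{equation}
The rule $\tau=0$ is always incentive compatible, and has value $0$.

\section{Solving the Agent's problem: incentives on average}\label{sec:agent}

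\subsection{A constraint on the law}

Fix a rule $\tau$, and let $Y_t:=\E\big[\int_t^\infty e^{-(s-t)}\one{\tau>s}ds\,\big|\,\Fc_t\big]\in[0,1]$. By martingale representation, there is a predictable process $Z$, vanishing after $\tau$, such that
\begin{equation}\label{eq:bsde}
1-e^{-\tau}=Y_0+\int_0^\infty e^{-t}Z_t\,dB_t,\qquad dY_t=\big(Y_t-\one{\tau>t}\big)dt+Z_t\,dB_t.
\end{equation}
We define the survival probability and the \textit{incentive margin} by
\[
\pi_t:=\P[\tau>t],\qquad m_t:=\E[Z_t]-k\pi_t .
\]
If $\tau^n\to\tau$, then $\int_0^\infty e^{-2t}\E|Z^n_t-Z_t|^2dt\to0$ by It\=o's isometry. Moreover, $m^n\to m$ in $\mathbb L^2_{\rm loc}$, and $J(\tau^n,\gamma)\to J(\tau,\gamma)$ when $\gamma$ has compact support.

\begin{Lemma}\label{lem:id}
$(i)$ For every plan $\gamma$ with compact support,
\begin{equation}\label{eq:dev}
J(\tau,0)-J(\tau,\gamma)=\int_0^\infty e^{-t}\gamma_t\,\E\big[D^\gamma_t(Z_t-k)\one{\tau>t}\big]dt .
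\end{equation}
In particular, an incentive compatible rule satisfies $m\ge0$ almost everywhere.

$(ii)$ Let $\lambda$ be deterministic and locally bounded, and let $S_t=S_s+\int_s^t\lambda_v\,dB_v$ for $t\geq s$, with $S_s\in\mathbb L^2(\Fc_s)$. Then
\begin{equation}\label{eq:prod}
\int_s^te^{-v}\lambda_vm_v\,dv=\E\int_s^te^{-v}(S_v-k\lambda_v)\one{\tau>v}dv+\E\big[e^{-t}Y_tS_t-e^{-s}Y_sS_s\big].
\end{equation}
\end{Lemma}

\begin{proof}
Since $D^\gamma_\infty=1-\int_0^\infty\gamma_tD_t^\gamma dB_t$, It\=o's isometry gives
\[
\E\big[D_\infty^\gamma(1-e^{-\tau})\big]=J(\tau,0)-\int_0^\infty e^{-t}\gamma_t\E[D_t^\gamma Z_t]dt,
\]
which is \eqref{eq:dev}. Replacing $\gamma$ by $\eps\gamma$, dividing by $\eps$ and letting $\eps\to0$, we find that incentive compatibility implies $\int_0^\infty e^{-t}\gamma_tm_t\,dt\ge0$. Statement $(ii)$ is It\=o's formula for $e^{-t}Y_tS_t$.
\end{proof}

We call \textit{relaxed problem} the maximisation of $J(\tau,0)$ under the sole condition $m\ge0$. It is a control problem for the dynamics \eqref{eq:bsde}, with a constraint of McKean--Vlasov type at every date.

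\subsection{What the Agent believes after shirking}

The next lemma says that shirking makes the Agent more pessimistic about his record, even after he takes into account that he has survived. It is a variant of Efron's monotonicity theorem \cite{Efron}.

\begin{Lemma}\label{lem:corr}
Let $\lambda>0$ and $\beta$ be continuous functions, and let $S_0$ be $\Fc_0$--measurable, either constant or with a log--concave density. Set $S_t:=S_0+\int_0^t\lambda_s\,dB_s$ and $\tau:=\inf\{t:S_t\le\beta(t)\}$. For every plan $\gamma$, every $t>0$ and every bounded non--increasing function $f$,
\[
\pi_t\,\E\big[D_t^\gamma f(S_t)\one{\tau>t}\big]\ \ge\ \E\big[D_t^\gamma\one{\tau>t}\big]\,\E\big[f(S_t)\one{\tau>t}\big].
\]
\end{Lemma}

By \eqref{eq:dev}, such a rule is incentive compatible as soon as $m\ge0$ and $Z_t$ is, on $\{\tau>t\}$, a bounded non--increasing function of $S_t$.

\section{When can effort be sustained? An explicit threshold}\label{sec:threshold}

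For $\nu\in(0,1)$, let $v_\nu$ be the maximiser of
\[
g_\nu(v):=\int_0^\infty y^{-\nu}e^{-(y-v)^2/2}\,dy,\qquad v\in\R .
\]
We check in the Appendix that it is unique and positive, and that the maximum
\begin{equation}\label{eq:kstar}
k^\star:=\max_{0<\nu<1}\ \frac{\nu\,v_\nu}{\sqrt{2(1-\nu)}}
\end{equation}
is attained. Numerically $k^\star\approx0.39$, for $\nu\approx0.6$. These approximations are not used in the proofs.

\begin{Theorem}\label{thm:threshold}
We have $V>0$ if and only if $k\le k^\star$. More precisely:

$(i)$ If $k>k^\star$, the only rule with $m\ge0$ is $\tau=0$.

$(ii)$ Let $\nu$ attain the maximum in \eqref{eq:kstar}, and set $\kappa:=1/(1-\nu)$, $h^\star:=\kappa-1$ and $b:=-v_\nu/\sqrt{2\kappa}$. Let $dX_t=-\kappa X_t\,dt+dB_t$, where $X_0$ is $\Fc_0$--measurable and
\[
\P[X_0>x]=g_\nu(-\sqrt{2\kappa}\,x)/g_\nu(v_\nu),\qquad x\ge b .
\]
The rule $\bar\tau:=\inf\{t:X_t\le b\}$ satisfies $\pi_t=e^{-h^\star t}$ and $m_t=(k^\star-k)e^{-h^\star t}$. It is incentive compatible whenever $k\le k^\star$.
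\end{Theorem}

Thus an exponential moving average of performance, started from a secret random value, sustains effort whenever any rule does.

\section{The Principal's problem: a score and a free boundary}\label{sec:principal}

\subsection{Rewriting the problem with multipliers}

We attach a multiplier $e^{-t}\lambda_t$ to the constraint $m_t\ge0$ and, in the spirit of Marcet and Marimon \cite{MM}, accumulate past multipliers in a state variable. Let $\Lambda_T$ be the cone of \textit{weights} $\lambda_t=e^{-t}\eta_t$, where $\eta:\R_+\to\R_+$ is non--decreasing, right--continuous and constant on $[T,\infty)$. Let $\Lambda:=\bigcup_{T>0}\Lambda_T$. For $\lambda\in\Lambda$, define the \textit{score} $S^{t,x}_s:=x+\int_t^s\lambda_v\,dB_v$, with $S:=S^{0,1}$, and
\[
L^\lambda(t,x):=\sup_{\tau\ge t}\,\E\int_t^\tau e^{-(s-t)}\big(S_s^{t,x}-k\lambda_s\big)ds,\qquad
\beta^\lambda(t):=\sup\{x:L^\lambda(t,x)=0\}.
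\]
We set $\tau^\lambda:=\inf\{t:S_t\le\beta^\lambda(t)\}$. By \eqref{eq:prod}, every rule satisfies
\begin{equation}\label{eq:lag}
x\int_t^\infty e^{-s}\pi_s\,ds+\int_t^\infty e^{-s}\lambda_sm_s\,ds=\E\int_t^{\tau\vee t}e^{-s}\big(S_s^{t,x}-k\lambda_s\big)ds\le e^{-t}L^\lambda(t,x).
\end{equation}
For $(t,x)=(0,1)$, the left--hand side is the Lagrangian of the relaxed problem, which we denote by $\Lc(\tau,\lambda)$. Hence $J(\tau,0)\le L^\lambda(0,1)$ whenever $m\ge0$.

\subsection{The optimal rule}

\begin{Theorem}\label{thm:main}
Assume that $k<k^\star$.

$(i)$ Problem \eqref{eq:V} has an almost surely unique solution $\tau^\star$, which is also the unique solution of the relaxed problem. Its margin vanishes almost everywhere, and
\[
V=\inf_{\lambda\in\Lambda}L^\lambda(0,1).
\]

$(ii)$ There are continuous functions $\lambda^\star:\R_+\to(0,\infty)$ and $\beta^\star:\R_+\to(-\infty,0]$ such that
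\[
\tau^\star=\inf\Big\{t\ge0:\ 1+\int_0^t\lambda^\star_s\,dB_s\le\beta^\star(t)\Big\},
\]
and the triplet $(\lambda,\beta,\tau)=(\lambda^\star,\beta^\star,\tau^\star)$ satisfies, for all $t\ge0$,
\begin{equation}\label{eq:weights}
\lambda_t=\frac{e^{-t}}{\P[\tau>t]}\Big(\lambda_0+\frac2k\,\E\big[e^{\tau}|\beta(\tau)|\one{\tau\le t}\big]\Big).
\end{equation}

$(iii)$ The convex function $\lambda\mapsto L^\lambda(0,1)$ has a minimiser $\lambda^T$ on each $\Lambda_T$, and $\tau^{\lambda^T}\to\tau^\star$ as $T\to\infty$. Along a sequence of horizons, $\lambda^T\to\lambda^\star$ pointwise and $\beta^{\lambda^T}\to\beta^\star$ locally uniformly.
\end{Theorem}

The proof rests on two propositions. Under the rule $\tau^\lambda$, the continuation utility is $L^\lambda_x(t,S_t)$ and its sensitivity is $\lambda_tL^\lambda_{xx}(t,S_t)$. To apply Lemma \ref{lem:corr}, we therefore need the sign of the \textit{third} derivative of $L^\lambda$. We call $\lambda\in\Lambda$ \textit{smooth} if $\eta$ extends to a positive non--decreasing $C^\infty$ function on $\R$.

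\begin{Proposition}\label{prop:concave}
Let $\lambda\in\Lambda$ be smooth, $L:=L^\lambda$ and $\beta:=\beta^\lambda$.

$(i)$ The function $\beta$ is $C^\infty$, and $L$ is $C^\infty$ on $\{x\ge\beta(t)\}$, where $L_{xx}$ is bounded locally uniformly in $t$. On the boundary $x=\beta(t)$, we have $L_x=0$ and $\lambda^2L_{xx}=2(k\lambda-\beta)$.

$(ii)$ If $\beta\le k\lambda/2$ on $[a,\infty)$, then for all $t\ge a$ the function $L_{xx}(t,\cdot)$ is non--increasing on $[\beta(t),\infty)$, and $\beta'(t)\le\lambda_t/k$.
\end{Proposition}

The inequality $L_{xxx}\le0$ is propagated backwards in time together with a second, non--linear inequality, reminiscent of that of Li and Yau \cite{LY}. This is where the monotonicity of $\eta$ is needed. The next proposition shows that this restriction on the multipliers costs nothing.

\begin{Proposition}\label{prop:T}
Let $k<k^\star$ and $T>0$. The function $\lambda\mapsto L^\lambda(0,1)$ attains its minimum on $\Lambda_T$. Let $\lambda$ be a minimiser, $L:=L^\lambda$, $\beta:=\beta^\lambda$ and $\tau:=\tau^\lambda$.

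$(i)$ We have $\eta_t\le Ce^{(2+h^\star)t}$ for all $t$, with $C$ independent of $T$.

$(ii)$ The function $\beta$ is continuous and non--positive, and $\beta(s)-\beta(t)\le\frac1k\int_t^s\lambda_v\,dv$ for $t\le s$. The derivative $L_x(0,\cdot)$ exists and is concave on $(0,\infty)$.

$(iii)$ We have $J(\tau,0)=L(0,1)$ and $m=0$ almost everywhere on $[0,T]$, and \eqref{eq:weights} holds for $t<T$.

$(iv)$ We have $J(\tau,\gamma)\le J(\tau,0)$ for every plan $\gamma$ supported in $[0,T]$.
\end{Proposition}

\subsection{Economic interpretations}

\paragraph{The optimal rule}
\begin{itemize}[leftmargin=*]
\item[$(i)$] There are no review dates. The event $\{\tau^\star=t\}$ forces a non--degenerate Gaussian variable to equal $\beta^\star(t)$, so it has probability zero, whereas dismissal has positive probability in every time interval. By uniqueness, every incentive compatible rule which dismisses only on a fixed countable set of dates is strictly suboptimal. This includes the periodic reviews of \cite{Fuchs}.
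\item[$(ii)$] The record is never erased, since $\lambda^\star>0$, but a single number summarises it. The Principal does not randomise.
\item[$(iii)$] By \eqref{eq:weights}, $e^t\lambda^\star_t$ is strictly increasing. Recent performance thus counts for more than it does in discounted output, by an amount which is determined by past dismissals.
\end{itemize}

\paragraph{The value of the relationship}
\begin{itemize}[leftmargin=*]
\item[$(i)$] The value depends on the data only through $k$, and it collapses abruptly. It is at least $1/(1+h^\star)$, about $40\%$ of the first best, for $k\le k^\star$, and it is zero for $k>k^\star$.
\item[$(ii)$] The same results apply to a symmetric partnership with Brownian output, as in the question studied in \cite{AMP}, when a monitor observes total output and announces only the end of cooperation. If efforts enter output additively and have linear costs, the utility of a partner who deviates alone is proportional to $J$, for a suitable $k$.
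\end{itemize}

\appendix
\section{Appendix}

\subsection{Technical proofs of Sections \ref{sec:agent} and \ref{sec:threshold}}

\begin{proof}[Proof of Lemma \ref{lem:corr}]
Fix $\eps>0$ and $n\ge1$, and let $t_j:=jt2^{-n}$ for $0\le j\le2^n$. Under $\P$, the increments $S_{t_j}-S_{t_{j-1}}$ are independent, with centred Gaussian densities $\phi_j$. Under $\tilde\P:=D_t^\gamma\cdot\P$ they are still independent and are shifted by $-a_j$, where $a_j:=\int_{t_{j-1}}^{t_j}\gamma_s\lambda_s\,ds\ge0$. The law of $S_0$ is unchanged.

Let $p_j$ and $\tilde p_j$ be the laws of $S_{t_j}$ under $\P$ and $\tilde\P$, restricted to the event
\[
E_j:=\{S_{t_i}\ge\beta(t_i)+\eps\text{ for all }i\le j\}.
\]
We may assume that $p_0\ne0$. We claim that $p_j$ is log--concave (possibly a Dirac mass if $j=0$), and that $d\tilde p_j/dp_j$ is non--increasing. This is clear for $j=0$. Suppose that it holds for $j-1$. Then $p_{j-1}*\phi_j$ is log--concave, and so is its restriction $p_j$ to $[\beta(t_j)+\eps,\infty)$. On this half--line,
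\[
\frac{d\tilde p_j}{dp_j}(x)=\frac{(\tilde p_{j-1}*\phi_j)(x+a_j)}{(p_{j-1}*\phi_j)(x+a_j)}\cdot\frac{(p_{j-1}*\phi_j)(x+a_j)}{(p_{j-1}*\phi_j)(x)} .
\]
The first factor is the mean of $d\tilde p_{j-1}/dp_{j-1}$ under the law proportional to $\phi_j(x+a_j-y)p_{j-1}(dy)$. This law increases with $x$ in the likelihood ratio order, so the first factor is non--increasing. The second is non--increasing by log--concavity. This proves the claim.

Two non--increasing functions of a real random variable are non--negatively correlated. The inequality of the lemma therefore holds with $E_{2^n}$ in place of $\{\tau>t\}$. As $n\to\infty$, these events decrease to $\{S\ge\beta+\eps\text{ on }[0,t]\}$, which increases to $\{\tau>t\}$ as $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
\textbf{Step 1: the constant $k^\star$.} Write $g:=g_\nu$. An integration by parts gives $g''+vg'+\nu g=0$, that is
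\begin{equation}\label{eq:g}
\big(e^{v^2/2}g'\big)'=-\nu e^{v^2/2}g .
\end{equation}
Every critical point of $g$ is thus a non--degenerate local maximum. Since $g'(0)>0$ and $g$ vanishes at $\pm\infty$, there is exactly one. It is positive and depends continuously on $\nu$. Integrating \eqref{eq:g} over $[0,v_\nu]$, where $g\ge g(0)$, we get
\[
\nu\big(v_\nu+v_\nu^3/6\big)\le g'(0)/g(0)\le C(1-\nu).
\]
The function maximised in \eqref{eq:kstar} therefore tends to $0$ at both ends of $(0,1)$, and its maximum is attained.

\vspace{0.5em}
\noindent\textbf{Step 2: a family of test functions.} For $\kappa>0$ and $b\le0$, let
\[
\varphi_\kappa(x):=\int_0^\infty y^{\frac1\kappa-1}e^{-\sqrt{2\kappa}\,xy-y^2/2}dy,\qquad K(\kappa,b):=b-\frac{\varphi_\kappa'(b)}{2\varphi_\kappa(b)} .
\]
The function $\varphi_\kappa$ is positive, decreasing and convex, and $\frac12\varphi_\kappa''-\kappa x\varphi_\kappa'=\varphi_\kappa$. Set
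\[
\ell(x):=\int_b^{x\vee b}\big(1-\varphi_\kappa(y)/\varphi_\kappa(b)\big)dy .
\]
Then $\ell$ is $C^1$, $\ell\ge0$, $\ell(0)\le|b|$, and
\begin{equation}\label{eq:ell}
\tfrac12\ell''-\kappa x\ell'+(\kappa-1)\ell+x\le K(\kappa,b),\qquad x\ne b .
\end{equation}
Indeed, on $(b,\infty)$ the left--hand side has zero derivative and tends to $K(\kappa,b)$ at $b$. On $(-\infty,b)$ it equals $x<K(\kappa,b)$.

We need three values of $K$. If $\kappa=1/(1-\nu)>1$, then $\varphi_\kappa(x)=e^{\kappa x^2}g_\nu(-\sqrt{2\kappa}\,x)$. For $b=-v_\nu/\sqrt{2\kappa}$ this gives
\begin{equation}\label{eq:K}
K(\kappa,b)=(1-\kappa)b=\frac{\nu v_\nu}{\sqrt{2(1-\nu)}}\le k^\star .
\end{equation}
Next, $K(1,b)=e^{-b^2}/\big(2\int_b^\infty e^{-y^2}dy\big)$ tends to $0$ as $b\to-\infty$. Finally, $K(\kappa,0)=O(\kappa^{-1/2})$ as $\kappa\to\infty$.

\vspace{0.5em}
\noindent\textbf{Step 3: proof of $(i)$.} Suppose that $k>k^\star$, $m\ge0$ and $\pi_0>0$. Let
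\[
\bar h:=\sup\Big\{h\in\R:\int_0^\infty e^{ht}\pi_t\,dt<\infty\Big\}\in[0,\infty].
\]
Take $h\in(-1,\bar h)$, $\kappa:=1+h$, $b\le0$ and $s\ge0$. Let $dX_t=-\kappa X_t\,dt+dB_t$ with $X_s=0$. All moments of $X_t$ are bounded in $t$, and $\pi$ is non--increasing. By H\"older's inequality, $\E[|X_t|\one{\tau>t}]=O(e^{-h't})$ for every $h'<\bar h$. We may therefore let $t\to\infty$ in \eqref{eq:prod}, with $\lambda_t=e^{\kappa t}$ and $S_t=e^{\kappa t}X_t$, and obtain
\[
\E\int_s^\infty e^{ht}(X_t-k)\one{\tau>t}dt\ge0 .
\]
On the other hand, It\=o's formula for $e^{ht}\ell(X_t)$ and \eqref{eq:ell} give
\[
\E\int_s^\infty e^{ht}\big(X_t-K(\kappa,b)\big)\one{\tau>t}dt\le|b|e^{hs}\pi_s .
\]
With $R(s):=\int_s^\infty e^{ht}\pi_t\,dt$, we conclude that
\begin{equation}\label{eq:R}
\big(k-K(1+h,b)\big)R(s)\le|b|e^{hs}\pi_s,\qquad s\ge0 .
\end{equation}
If $\bar h=\infty$, the choice of $b=0$ and of a large $h$ gives $R(0)=0$, which contradicts $\pi_0>0$. If $\bar h<\infty$, Step 2 provides $b<0$ with $K(1+\bar h,b)<k$. By continuity, there is $\eps>0$ such that $k-K(1+h,b)\ge\eps|b|$ for all $h$ close to $\bar h$. Then \eqref{eq:R} gives $R'\le-\eps R$ almost everywhere, so that $R(s)\le R(0)e^{-\eps s}$ and $\bar h\ge h+\eps/2$. This is absurd for $h$ close to $\bar h$.

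\vspace{0.5em}
\noindent\textbf{Step 4: proof of $(ii)$.} We now use the $\kappa$, $b$ and $X$ of the statement. Let $G(x):=\P[X_0>x]$ and $q:=-G'$ on $[b,\infty)$. The equation for $g$ gives $\frac12G''+\kappa xG'+h^\star G=0$. The function $\psi:=e^{\kappa x^2}q$ vanishes at $b$ and solves $\frac12\psi''-\kappa x\psi'=-h^\star\psi$. It is concave by \eqref{eq:g}, because $e^{v^2/2}g$ is increasing. Hence $q$ is log--concave, $\psi'$ is bounded, and $e^{h^\star t}\psi(X_t)$, stopped at $\bar\tau$, is a martingale from every starting point.

The killed process is symmetric with respect to $e^{-\kappa x^2}dx$. It follows that the law of $X_t$ on $\{\bar\tau>t\}$ has density $e^{-h^\star t}q$. In particular $\pi_t=e^{-h^\star t}$. Integrating the equation for $G$ gives $\int_b^\infty G=-\kappa b$. By \eqref{eq:K}, the mean of $q$ is then $(1-\kappa)b=k^\star$.

Before $\bar\tau$, we have $Y_t=1-\varphi_\kappa(X_t)/\varphi_\kappa(b)$ and $Z_t=-\varphi_\kappa'(X_t)/\varphi_\kappa(b)$. Take $\lambda_t=e^{\kappa t}$ and $S_t=e^{\kappa t}X_t$ in \eqref{eq:prod}. Since $\kappa=1+h^\star$, the quantity $\E[e^{-t}Y_tS_t]$ is constant, and so
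\[
m_t=\E\big[(X_t-k)\one{\bar\tau>t}\big]=(k^\star-k)e^{-h^\star t}.
\]
Finally, $Z_t$ is a bounded non--increasing function of $S_t$ before $\bar\tau$, because $\varphi_\kappa$ is convex. Lemma \ref{lem:corr}, with $\beta(t)=e^{\kappa t}b$, and \eqref{eq:dev} show that $\bar\tau$ is incentive compatible when $k\le k^\star$.
\end{proof}

\subsection{Preliminaries on the stopping problems}

Let $\lambda\in\Lambda_T$, $L:=L^\lambda$ and $\beta:=\beta^\lambda$. We use the following facts. The second is the standard theorem of optimal stopping, see \cite[Chapter I]{PS}, and the others are elementary.
\begin{itemize}[leftmargin=2.5em]
\item[(F1)] $L$ is continuous and non--negative. It is convex, non--decreasing and $1$--Lipschitz in $x$. Moreover $|L^\lambda-L^{\tilde\lambda}|\le(1+k)\|\lambda-\tilde\lambda\|_{\mathbb L^2(\R_+)}$ for all $\tilde\lambda\in\Lambda$.
\item[(F2)] The process $e^{-s}L(s,S_s^{t,x})+\int_t^se^{-v}(S_v^{t,x}-k\lambda_v)dv$ is a uniformly integrable supermartingale. It is a martingale until the first time at which $L(s,S^{t,x}_s)=0$, and this is the smallest optimal stopping time.
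\item[(F3)] If $\tau$ is optimal from $(t,x)$, then $\E[1-e^{-(\tau-t)}]$ is a subgradient of $L(t,\cdot)$ at $x$.
\item[(F4)] If $\eta_T>0$, then for $t\ge T$ the ratio $L(t,x)/\lambda_t$ depends only on $x/\lambda_t$. In particular, $\beta/\lambda$ is constant on $[T,\infty)$.
\item[(F5)] $\beta$ is upper semicontinuous and bounded, and $\beta(t)\le k\sup_{[t,t+1]}\lambda$.
\end{itemize}
For the upper bound in (F5), stop at time $t+1$. For the lower bound, let $M>\sup\lambda/\sqrt2$. The function equal to $x+Me^{-1-x/M}$ for $x\ge-M$, and to $0$ otherwise, is $C^1$ and convex. It dominates $L$ by It\=o's formula, so that $\beta\ge-M$.

\begin{Lemma}\label{lem:stab}
Let $\lambda^n\in\Lambda$ be locally bounded uniformly in $n$, and converge almost everywhere to a function $\lambda$. Assume that $L^n:=L^{\lambda^n}$ converges locally uniformly to a function $L$. Set $\beta^n:=\beta^{\lambda^n}$, $\tau^n:=\tau^{\lambda^n}$, $S:=1+\int_0^\cdot\lambda_s\,dB_s$, and
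\[
\beta(t):=\sup\{x:L(t,x)=0\},\qquad\tau:=\inf\{t:L(t,S_t)=0\}.
\]

$(i)$ If $L(0,\cdot)$ is differentiable at $1$, then $\tau^n\to\tau$.

$(ii)$ If $\beta^n(s)-\beta^n(t)\le\frac1k\int_t^s\lambda_v^n\,dv$ for $a\le t\le s$, then $\beta$ is finite and continuous on $[a,\infty)$, and $\beta^n\to\beta$ locally uniformly there.
\end{Lemma}

\begin{proof}
$(i)$ Arguing along subsequences, we may assume that the scores $S^n$ converge to $S$ locally uniformly, almost surely. Then $\liminf_n\tau^n\ge\tau$. By (F3) and convexity, $\E[1-e^{-\tau^n}]\to L_x(0,1)$. Let $\delta>0$, and apply (F2) at time $\tau\wedge\tau^n$, from the starting points $1$ and $1-\delta$. This gives
\[
L^n(0,1)-L^n(0,1-\delta)\le\delta\,\E[1-e^{-\tau}]+\E\big[\big(\delta\wedge L^n(\tau,S^n_\tau)\big)\one{\tau<\infty}\big].
\]
The last term tends to $0$ as $n\to\infty$. Letting then $\delta\to0$, we get $L_x(0,1)\le\E[1-e^{-\tau}]$. Hence $\lim_n\E[e^{-\tau^n}]\ge\E[e^{-\tau}]$, while $(e^{-\tau^n}-e^{-\tau})^+\to0$. This proves $(i)$.

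$(ii)$ Let $t_n\to t$ in $[a,\infty)$, and $\eps>0$. By the assumption and Doob's inequality, there is $\delta>0$ such that, for all $n$, the optimal time from $(t_n,\beta^n(t_n)+\eps)$ exceeds $t_n+\delta$ with probability at least $1/2$. By (F3), for some $c_\eps>0$,
\[
L^n(t_n,x)\ge c_\eps\big(x-\beta^n(t_n)-\eps\big),\qquad x\in\R .
\]
The sequence $\beta^n(t_n)$ is therefore bounded below, and it is bounded above by (F5). Any limit point $b$ satisfies $L(t,b)=0$ and $L(t,x)>0$ for $x>b$. Hence $\beta^n(t_n)\to\beta(t)$ whenever $t_n\to t$, which implies the result.
\end{proof}

\subsection{Technical proofs of Section \ref{sec:principal}}

\begin{proof}[Proof of Proposition \ref{prop:concave}]
Let $\lambda\in\Lambda_T$ be smooth. We extend the problem to $t\geq-1$, so that $t=0$ is an interior time. In the open set $\{x>\beta(t)\}$, the function $L$ is smooth by (F2) and interior regularity, and
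\begin{equation}\label{eq:pde}
L_t+\tfrac12\lambda^2L_{xx}-L+x-k\lambda=0 .
\end{equation}

\noindent\textbf{Step 1: the boundary is Lipschitz.} Let $x$ range over a bounded set, and let $\delta:=|t'-t|$ be small. Since $\log\lambda$ has bounded first and second derivatives, $\lambda_{t'+s}=(1+\alpha_s)\lambda_{t+s}$, with $|\alpha|+|\alpha'|\le C\delta$ on $\R_+$. Shift time so that the score from $(t,x)$ is $\Sigma_s=x+\int_0^s\lambda_{t+v}\,dB_v$. Let $\rho$ be its smallest optimal time, and $w:=\E[1-e^{-\rho}]$. We have
\[
\int_0^s\alpha_v\,d\Sigma_v=\alpha_s\Sigma_s-\alpha_0x-\int_0^s\alpha_v'\Sigma_v\,dv .
\]
Using $\rho$ in the problem started from $(t',x')$, and Fubini's theorem, we obtain
\[
L(t',x')\ge L(t,x)+(x'-x)w-C\delta\,\E\int_0^\rho e^{-s}(1+|\Sigma_s|)\,ds .
\]
Before $\rho$ the score is bounded below by (F5), so that $1+|\Sigma_s|\le\Sigma_s-k\lambda_{t+s}+C$. The last expectation is thus at most $L(t,x)+Cw$, and
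\[
L(t',x+C\delta)\ge(1-C\delta)L(t,x).
\]
Consequently $\beta$ is Lipschitz, and $|L_t|\le C(L+L_x)$ near the boundary. Since $\beta$ is Lipschitz, $\rho\to0$ in probability when $(t,x)$ approaches the boundary. By (F3), $L_x$ tends to $0$ there, and hence so does $L_t$. Equation \eqref{eq:pde} then gives the boundary value of $L_{xx}$.

\vspace{0.5em}
\noindent\textbf{Step 2: smoothness.} We use the classical bootstrap for the Stefan problem \cite{Schaeffer}. In the variables $(t,y)$ with $y:=x-\beta(t)$, the functions $L_x$ and $L_t$ vanish at $y=0$ and solve
\[
v_t+\tfrac12\lambda^2v_{yy}-\beta'v_y-v=f,\qquad y>0,
\]
with $f=-1$ and $f=k\lambda'-\lambda\lambda'L_{xx}$ respectively. We apply the local estimates for the Dirichlet problem \cite[Chapter IV]{LSU}. If $\beta'$ and $f$ are bounded, then $v_y$ is H\"older continuous up to $y=0$. If they belong to the parabolic H\"older class of non--integer order $l$, then $v$ belongs to the class of order $l+2$.

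The first estimate shows that $L_{xx}$ and $L_{tx}$ are H\"older continuous up to the boundary, where $L_{xx}>0$ by Hopf's lemma. Differentiating $L_x(t,\beta(t))=0$ gives $\beta'=-L_{tx}/L_{xx}$, so $\beta'$ is H\"older continuous. If $\beta'$ has order $l$, the second estimate gives order $l+2$ for $L_x$, then for $L_t$, and hence order $l+1$ for $\beta'$. By induction, $\beta$ and $L$ are smooth.

Set $u:=1-L_x$ on $\{x\ge\beta(t)\}$. By (F3), $u=\E[e^{-\rho}]$. It is positive and non--increasing in $x$, and it solves $u_t+\frac12\lambda^2u_{xx}=u$. It tends to $0$ as $x\to\infty$, locally uniformly in $t$, and so do $u_x$ and $u_{xx}$ by interior estimates. This completes the proof of $(i)$.

\vspace{0.5em}
\noindent\textbf{Step 3: identities on the boundary.} From now on $t\ge a$. Let $z_j:=(-\lambda)^j\partial_x^ju(t,\beta(t))$. By $(i)$ and the assumption of $(ii)$, $z_1=2(k-\beta/\lambda)\ge k$. Differentiating $u(t,\beta(t))=1$ gives
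\begin{equation}\label{eq:speed}
\beta'=\lambda\,\frac{2-z_2}{2z_1}.
\end{equation}
Differentiating $u_x(t,\beta(t))=-2(k\lambda-\beta)/\lambda^2$, and multiplying by $\lambda$, gives
\[
-z_1+\frac{z_3}2+z_2\frac{\beta'}\lambda=2\frac{\beta'}\lambda+2\frac{\lambda'}\lambda(z_1-k).
\]
Since $\eta$ is non--decreasing, $\lambda'/\lambda\ge-1$. Together with \eqref{eq:speed}, this yields
\begin{equation}\label{eq:z3}
z_3+2z_1\ge\frac{(2-z_2)^2}{z_1}+4k .
\end{equation}

\noindent\textbf{Step 4: two inequalities which propagate together.} Let $A:=e^{-t}u$ and $\mathcal H:=\partial_t+\frac12\lambda^2\partial_{xx}$, so that $\mathcal HA=0$. Define
\[
F_1:=A_{xx},\qquad F_2:=A_{xx}-\frac{A_x^2}{2A}+\frac A{\lambda^2},\qquad F:=F_1\wedge F_2 .
\]
We have $\mathcal HF_1=0$, and
\[
\mathcal HF_2=-\frac{2\lambda'}{\lambda^3}A-\frac{\lambda^2}{2A}\Big(\frac{A_x^2}A-A_{xx}\Big)^2\le\frac{2A}{\lambda^2}-\frac{\lambda^2}{2A}\Big(\frac{A_x^2}A-A_{xx}\Big)^2 .
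\]
At a point where $F=F_2<0$, we have $A_x^2/(2A)\ge A/\lambda^2$, and so
\[
\frac{A_x^2}A-A_{xx}=\frac{A_x^2}{2A}+\frac A{\lambda^2}-F_2>\frac{2A}{\lambda^2}.
\]
Therefore, for $i=1,2$,
\begin{equation}\label{eq:super}
\mathcal HF_i\le0\quad\text{at every point where }F=F_i<0 .
\end{equation}
Since $A>0$ and $A_x\le0$, Taylor's formula gives $A_x^2\le2A\sup_{y\ge x}|A_{xx}(t,y)|$. Hence $F\to0$ as $x\to\infty$, locally uniformly in $t$.

For $t\ge T$, (F4) shows that $u$ is a bounded function of $y=x/\lambda_t$ which solves $\frac12U''+yU'=U$. One solution of this equation is $y$, so $u$ is a positive multiple of the other one,
\[
U(y):=\int_0^\infty se^{-(y+s)^2}ds .
\]
We have $U''=e^{-y^2}>0$. Also $e^{y^2}U$ is log--convex, that is $U''-U'^2/U+2U\ge0$. These two inequalities say that $F_1>0$ and $2F_2\ge F_1$. Thus $F>0$ for $t\ge T$.

\vspace{0.5em}
\noindent\textbf{Step 5: the maximum principle.} Let $t_1\in[a,T)$ be such that $F(t,\beta(t))\ge0$ on $[t_1,T]$. We claim that $F\ge0$ on $\{t_1\le t\le T,\ x\ge\beta(t)\}$. Otherwise, for small $\eps>0$, the function $F+\eps(T-t)$ has a negative minimum on this set, at a point with $t<T$ and $x>\beta(t)$. There $F=F_i<0$ for some $i$, and $F_i+\eps(T-t)$ is minimal too. Hence $\mathcal HF_i\ge\eps$, which contradicts \eqref{eq:super}.

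Suppose now that $F(t,\beta(t))$ vanishes somewhere in $[a,T)$, and let $t_1$ be its largest zero. By the claim, $F_1(t_1,\cdot)$ and $F_2(t_1,\cdot)$ are non--negative. We examine them at $x=\beta(t_1)$, where $u=1$.
\begin{itemize}[leftmargin=*]
\item If $F_1=0$, then $z_2=0$, and $F_2\ge0$ reads $z_1^2\le2$. By \eqref{eq:z3}, $z_3\ge4k>0$, that is $\partial_xF_1<0$.
\item If $F_2=0$, then \eqref{eq:z3} gives
\[
\partial_x(AF_2)=A\big(A_{xxx}+2A_x/\lambda^2\big)=-A^2\lambda^{-3}(z_3+2z_1)<0 .
\]
\end{itemize}
In both cases $F(t_1,\cdot)$ is negative just to the right of $\beta(t_1)$, a contradiction. So $F$ is positive along the boundary, and the claim gives $F\ge0$ for all $t\ge a$. In particular $L_{xxx}=-u_{xx}\le0$. Finally $z_2\ge0$ and $z_1\ge k$, so that \eqref{eq:speed} gives $\beta'\le\lambda/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
\textbf{Step 1: a saddle point.} With the rule $\bar\tau$ of Theorem \ref{thm:threshold}, we have for all $t$
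\[
L^\lambda(0,1)\ge\Lc(\bar\tau,\lambda)\ge J(\bar\tau,0)+\frac{k^\star-k}{2+h^\star}\,e^{-(2+h^\star)t}\eta_t .
\]
Since $L^0(0,1)=1$, Helly's theorem and (F1) show that the minimum on $\Lambda_T$ is attained, and that every minimiser satisfies $(i)$. Fix a minimiser $\lambda$.

The Lagrangian depends on a rule only through its survival process $\P[\tau>t\,|\,B]$. These processes are exactly the right--continuous non--increasing processes with values in $[0,1]$ which are adapted to $B$: such a process $\chi$ comes from the rule $\inf\{t:\chi_t\le\vartheta\}$. They form a bounded, closed and convex, hence weakly compact, subset of $\mathbb L^2(e^{-t}dt\otimes\P)$. By \eqref{eq:lag}, $\Lc$ is affine and continuous in this process and in the weight. Sion's minimax theorem \cite{Sion} therefore provides a rule $\tau$ such that
\[
\Lc(\tau',\lambda)\le\Lc(\tau,\lambda)\le\Lc(\tau,\tilde\lambda)\quad\text{for all rules $\tau'$ and all $\tilde\lambda\in\Lambda_T$.}
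\]
We show in Step 3 that $\tau=\tau^\lambda$. For now, (F2) gives $\tau\ge\tau^\lambda$.

Let $Q_t:=\int_t^\infty e^{-2s}m_s\,ds$. We view $d\eta$ as a measure on $[0,T]$, with mass $\eta_0$ at $0$, so that $\Lc(\tau,\lambda)=J(\tau,0)+\int Q\,d\eta$. The second saddle point inequality then means that
\begin{equation}\label{eq:Q}
Q\ge0\ \text{ on }[0,T],\qquad Q=0\ \text{ on the support of }d\eta .
\end{equation}
In particular $J(\tau,0)=L(0,1)\ge J(\bar\tau,0)>0$. Also $\eta_T>0$, since $\lambda=0$ would give $\tau=\infty$ and $m=-k$.

\vspace{0.5em}
\noindent\textbf{Step 2: the boundary is non--positive.} For $t\le T$,
\[
\int_t^\infty e^{-s}\lambda_sm_s\,ds=\eta_tQ_t+\int_{(t,T]}Q\,d\eta\ge0 .
\]
If $\pi_t>0$, then \eqref{eq:lag} gives $L(t,x)>0$ for all $x>0$, that is $\beta(t)\le0$.

Let $t_1:=\inf\{t:\pi_t=0\}$, which is positive, and suppose that $t_1\le T$. Since $\beta\le0$ on $[0,t_1)$ and $\tau\ge\tau^\lambda$, we have $\pi_s\ge\eps:=\P[S>0\text{ on }[0,T]]>0$ for $s<t_1$. The equality in \eqref{eq:lag}, with $x=0$ and the weight $e^{-s}$, gives
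\[
Q_t\le\int_t^{t_1}e^{-s}\big(\sqrt{s-t}-k\eps e^{-T}\big)ds .
\]
This is negative for $t<t_1$ close to $t_1$, which contradicts \eqref{eq:Q}. Hence $\beta\le0$ on $[0,T]$, and on $\R_+$ by (F4). It follows that $\pi_t>0$ for all $t$.

\vspace{0.5em}
\noindent\textbf{Step 3: approximation by smooth weights.} Extend $\eta$ by $0$ to negative times. Let $\theta_n$ be a smooth probability density supported in $(0,1/n)$, and set
\[
\eta_t^n:=\frac1n+\int\eta_{t+s}\,\theta_n(s)\,ds,\qquad\lambda_t^n:=e^{-t}\eta^n_t .
\]
Then $\lambda^n\in\Lambda_T$ is smooth, $\lambda^n\ge\lambda$, and $L^n:=L^{\lambda^n}\to L$ uniformly by (F1). We write $\beta^n$, $\tau^n$, $S^n$, $Z^n$, $\pi^n$ and $m^n$ for the associated objects.

Let $t_0$ be the smallest point of the support of $d\eta$, and let $a>t_0$. On $I:=[a,T\vee a]$ we have $\eps:=\frac k2\inf_I\lambda>0$, and $L(\cdot,\eps)>0$ by Step 2. For large $n$, it follows that $\beta^n\le\eps\le k\lambda^n/2$ on $I$. By (F4), $\beta^n\le k\lambda^n/2$ on $[a,\infty)$, so that Proposition \ref{prop:concave}$(ii)$ applies to $\lambda^n$.

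On an open interval, the property of being convex with a concave derivative is preserved by pointwise limits. Hence $L(t,\cdot)$ has this property on $(0,\infty)$ for $t>t_0$, and then for $t=t_0$. It also has it for $t=0$, because
\[
L(0,x)=(1-e^{-t_0})x+e^{-t_0}L(t_0,x),\qquad x>0 .
\]
In particular $L(0,\cdot)$ is differentiable at $1$. By (F3), $\E[e^{-\tau}]=\E[e^{-\tau^\lambda}]$, and so $\tau=\tau^\lambda$. If $t_0$ were positive, we would have $Z=0$ and $\pi=1$ on $[0,t_0)$, hence $Q_0<Q_{t_0}=0$. Thus $t_0=0$.

Lemma \ref{lem:stab} now gives $\tau^n\to\tau$, and $\beta^n\to\beta$ locally uniformly on $(0,\infty)$. The inequality in $(ii)$ follows for $t>0$, and for $t=0$ by upper semicontinuity. Lemma \ref{lem:stab}$(ii)$, applied to the constant sequence $\lambda$, shows that $\beta$ is continuous on $\R_+$. This proves $(ii)$. Since $S_t$ is a non--degenerate Gaussian variable for $t>0$, the law of $\tau$ has no atom in $\R_+$.

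Passing to a subsequence, we assume below that $\tau^n\to\tau$ almost surely, and that $Z_t^n\to Z_t$ in $\mathbb L^2$ for almost every $t$.

\vspace{0.5em}
\noindent\textbf{Step 4: all the constraints bind.} By (F3), the Markov property and It\=o's formula,
\begin{equation}\label{eq:Zn}
Z^n_t=\lambda^n_tL^n_{xx}(t,S^n_t)\one{\tau^n>t}.
\end{equation}
The process $e^{-t}L^n_{xx}(t,S_t^n)$, stopped at $\tau^n$, is a martingale, and its value at $\tau^n$ is given by Proposition \ref{prop:concave}$(i)$. Hence, for $0<s<t$, the objects indexed by $n$ satisfy
\begin{equation}\label{eq:flux}
\frac{\E[Z_s]}{\eta_s}-\frac{\E[Z_t]}{\eta_t}=2\,\E\bigg[\frac{k\eta_\tau-e^\tau\beta(\tau)}{\eta_\tau^2}\one{s<\tau\le t}\bigg].
\end{equation}
Almost surely, $\tau$ is not a discontinuity point of $\eta$. By dominated convergence, \eqref{eq:flux} therefore holds in the limit, for $s$ and $t$ outside a null set.

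Let $(t_1,t_2)$, with $t_1<T$ and $t_2\le\infty$, be a component of the complement in $\R_+$ of the support of $d\eta$. On it $\eta$ is constant. Since $\beta\le0$, \eqref{eq:flux} gives $\E[Z_s]-\E[Z_t]\ge2k(\pi_s-\pi_t)$, so $m$ has a non--increasing version there. We have $Q_{t_1}=0$ and $Q\ge0$ just after $t_1$, which forces $m\le0$ on $(t_1,t_2)$. As $Q_{t_2}=0$, also when $t_2=\infty$, we get $m=0$ on this interval. Hence $Q=0$ on $[0,T]$, and $m=0$ almost everywhere on $[0,T]$.

We may now replace $\E[Z]$ by $k\pi$ in \eqref{eq:flux}. By right--continuity, the resulting identity holds for all $0<s<t<T$. Since $\pi$ is continuous and positive, $\eta$ is continuous on $(0,T)$, and
\[
d\Big(\frac\pi\eta\Big)=\frac{2(k\eta-e^t\beta)}{k\eta^2}\,d\pi,\qquad\text{that is}\qquad d(\eta\pi)=\frac2k\,e^t\beta\,d\pi .
\]
Integrating from $0$ gives \eqref{eq:weights}, and proves $(iii)$.

\vspace{0.5em}
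\noindent\textbf{Step 5: large deviations from effort are not profitable.} Let $\gamma$ be a plan and $t>0$. For large $n$, \eqref{eq:Zn} and Step 3 show that $Z_t^n$ is a bounded non--increasing function of $S^n_t$ on $\{\tau^n>t\}$. By Lemma \ref{lem:corr},
\[
\pi_t^n\,\E\big[D^\gamma_t(Z_t^n-k)\one{\tau^n>t}\big]\ge\E\big[D_t^\gamma\one{\tau^n>t}\big]\,m_t^n .
\]
For almost every $t<T$, we have $m_t^n\to0$ and $\pi^n_t\to\pi_t>0$, so that $\E[D_t^\gamma(Z_t-k)\one{\tau>t}]\ge0$. Statement $(iv)$ follows from \eqref{eq:dev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda^T$ be minimisers as in Proposition \ref{prop:T}, and let $\eta^T$, $L^T$, $\beta^T$, $S^T$ and $\tau^T$ be the associated objects. Fix any sequence of horizons tending to infinity.

\vspace{0.5em}
\noindent\textbf{Step 1: compactness.} By Proposition \ref{prop:T}$(i)$ and Helly's theorem, along a subsequence $\eta^T$ converges pointwise to a non--decreasing function $\eta^\star$. Set $\lambda_t^\star:=e^{-t}\eta_t^\star$. By (F2) and Jensen's inequality,
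\[
1\ge L^T(0,1)\ge e^{-t}L^T(t,1)-k\int_0^t\lambda_s^T\,ds ,
\]
so the functions $L^T$ are locally bounded, uniformly in $T$. For every weight, (F2) and $L^\lambda\ge0$ also give
\[
\big|L^\lambda(t,x)-e^{-\delta}\E[L^\lambda(t+\delta,S^{t,x}_{t+\delta})]\big|\le\E\int_t^{t+\delta}|S_s^{t,x}-k\lambda_s|\,ds .
\]
With (F1), this shows that the $L^T$ are locally equicontinuous. Along a further subsequence, they converge locally uniformly to a function $L$.

By Proposition \ref{prop:T}$(ii)$, $L(0,\cdot)$ has a concave derivative on $(0,\infty)$, and both parts of Lemma \ref{lem:stab} apply. Thus $\beta^T$ converges locally uniformly to a continuous function $\beta^\star\le0$, and
\[
\tau^T\to\tau^\star:=\inf\{t:S^\star_t\le\beta^\star(t)\}=\inf\{t:L(t,S_t^\star)=0\},\qquad S^\star_t:=1+\int_0^t\lambda_s^\star\,dB_s .
\]

\noindent\textbf{Step 2: optimality.} Passing to the limit in Proposition \ref{prop:T}$(iii)$--$(iv)$, we find that $\tau^\star$ is incentive compatible, that its margin vanishes, and that $J(\tau^\star,0)=\lim_TL^T(0,1)$. By \eqref{eq:lag}, every rule with $m\ge0$ has value at most $\inf_{\lambda\in\Lambda}L^\lambda(0,1)$. Hence $\tau^\star$ solves both \eqref{eq:V} and the relaxed problem, and the formula for $V$ holds.

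\vspace{0.5em}
\noindent\textbf{Step 3: uniqueness.} Let $\tau$ satisfy $m\ge0$ and $J(\tau,0)=V$. Then $\Lc(\tau,\lambda^T)\ge V$, and (F2) gives
\[
\E\big[e^{-\tau}L^T(\tau,S^T_\tau)\one{\tau<\infty}\big]\le L^T(0,1)-\Lc(\tau,\lambda^T)\le L^T(0,1)-V\longrightarrow0 .
\]
By Fatou's lemma, $L(\tau,S^\star_\tau)=0$ on $\{\tau<\infty\}$, so that $\tau\ge\tau^\star$. Since $\E[e^{-\tau}]=\E[e^{-\tau^\star}]$, the two rules coincide. As the initial sequence of horizons was arbitrary, the whole family $\tau^T$ converges to $\tau^\star$. This proves $(i)$ and $(iii)$.

\vspace{0.5em}
\noindent\textbf{Step 4: the weights.} If $\eta^\star$ vanished on an interval $[0,t_0)$, the margin of $\tau^\star$ would equal $-k$ there. So $\eta^\star>0$ on $(0,\infty)$, and the law of $\tau^\star$ has no atom in $\R_+$. Moreover $\P[\tau^\star>t]>0$ for all $t$, because $\beta^\star\le0$. We can therefore pass to the limit in \eqref{eq:weights} for every $t$, and this formula shows that $\lambda^\star$ is continuous. Finally, if $\lambda_0^\star=0$, then \eqref{eq:weights} and Doob's inequality would give, for small $t>0$,
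\[
0<\eta_t^\star\le C\,\P[\tau^\star\le t]\le C\,t\,(\eta^\star_t)^2 .
\]
This is impossible as $t\to0$, and $(ii)$ is proved.
\end{proof}

\end{document}
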